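\documentclass{scrartcl}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\KI}{K_{\infty}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\dk}{\check{\kappa}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\id}{id}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{A short proof of the duality between Anderson motives and comotives}
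\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}

\begin{abstract}
{\small
An Anderson module has a \emph{motive} and a \emph{comotive} (or dual motive). Gazda and Maurischat proved that, over a perfect ring, the two are in perfect duality as soon as one of them is finite projective, and that this duality inverts a map of Hartl and Juschka. Their proof rests on a comparison between two completions of the motive.\\
We prove the same theorem, in the same generality, without this comparison or the estimates behind it. The pairing is constructed by a Euclidean division in the Frobenius, and its perfectness follows from summing a geometric series. The proof quotes only Serre duality on a curve and faithfully flat descent.
}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Fix a finite field $\bF$ of cardinality $q$, a smooth projective geometrically irreducible curve $C$ over $\bF$, and a closed point $\infty$ of $C$. Put $A=\cO_C(C\setminus\{\infty\})$ and $\Omega=\Omega_{A/\bF}$. Tensor products and $\Hom$-sets without subscript are over $\bF$.

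Following Anderson \cite{anderson}, one studies an Anderson $A$-module $E$ over an $A$-algebra $R$ through semilinear algebra. There are two ways of doing so, through the \emph{motive} and through the \emph{comotive}
\[
M(E)=\Hom(E,\Ga), \qquad N(E)=\Hom(\Ga,E),
\]
which consist of homomorphisms of $\bF$-vector space schemes over $R$. Both are $A\otimes R$-modules. The $q$-Frobenius $\tau$ of $\Ga$ acts on the left of the first and on the right of the second.

Let $\CI$ be the completed algebraic closure of the completion of $\bF(C)$ at $\infty$. For $R=\CI$ and $M(E)$ finitely generated over $A\otimes R$, Hartl and Juschka defined a map
\[
\Xi:\Hom_{A\otimes R}(\tau^*M(E),\Omega\otimes R)\longrightarrow N(E).
\]
They showed it to be bijective if $N(E)$ is finitely generated too \cite[Theorem~2.5.13]{HJ}. Maurischat then proved that, over a perfect field, the two finiteness conditions are equivalent \cite{maurischat}. Gazda and Maurischat \cite{GM} extended both results to all perfect rings, by means of a pairing given by a residue in $\tau$. We know of no other proof in that generality. The purpose of this text is to give a much shorter one.

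\subsection{Main construction and results}

We use the definition of Anderson modules from \cite{hartl}, as in \cite{GM}.

\begin{Definition}
Let $\iota:A\to R$ be an $A$-algebra. An \emph{Anderson $A$-module} over $R$ is a smooth affine $A$-module scheme $E$ over $R$ such that
\begin{enumerate}
\item $E_S\cong\mathbb{G}_{a,S}^d$ as $\bF$-vector space schemes, for some $d$ and some faithfully flat $R$-algebra $S$;
\item $\mathrm{Lie}_E(a)-\iota(a)$ is nilpotent for every $a\in A$.
\end{enumerate}
It is \emph{split} if one can take $S=R$. It is \emph{abelian} (respectively \emph{coabelian}) if $M(E)$ (respectively $N(E)$) is finite projective over $A\otimes R$.\footnote{One may also require the rank to be constant. The theorem and its proof hold with either convention.}
\end{Definition}

The statement to be proved is \cite[Theorem~1.2]{GM}.

\begin{Theorem}[Gazda--Maurischat]\label{thm:main}
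Let $E$ be an Anderson $A$-module over a perfect $A$-algebra $R$, and suppose that $E$ is abelian or coabelian. Then there is a perfect $A\otimes R$-linear pairing
\[
\tau^*M(E)\otimes_{A\otimes R}N(E)\longrightarrow\Omega\otimes R,
\]
natural in $E$ and compatible with base change along every homomorphism of perfect $A$-algebras. For $R=\CI$, the resulting isomorphism $N(E)\to\Hom_{A\otimes R}(\tau^*M(E),\Omega\otimes R)$ is inverse to $\Xi$.
\end{Theorem}

As in \cite{GM}, the proof also gives the following.

\begin{Corollary}[Abelian equals coabelian]\label{cor:main}
Over a perfect $A$-algebra, the abelian and the coabelian Anderson $A$-modules are the same.
\end{Corollary}

Here is the argument for $E$ split and abelian. Let $W$ be the module of formal differentials at $\infty$ with coefficients in $R[\tau]$. Consider the $A\otimes R$-linear maps $F:M(E)\to W$ whose commutator with $\tau$ takes values in $\Omega\otimes R$. They form a module $L$, which comes with two maps
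\[
N(E)\xleftarrow{\ \text{residue at }\infty\ }L\xrightarrow{\ \text{commutator with }\tau\ }\Hom_{A\otimes R}(\tau^*M(E),\Omega\otimes R).
\]
The left one is bijective by Euclidean division (Proposition~\ref{prop:division}). The right one is bijective by a geometric series (Proposition~\ref{prop:series}). Expanding $F$ in powers of $\tau$ gives the formula that defines~$\Xi$.

For comparison, the proof in \cite{GM} completes the motive both at $\infty$ and with respect to $\sigma=\tau^{-1}$. It establishes estimates on lattices in each completion, extends the action of each completed ring to the other completion, and shows that the two are homeomorphic. None of these steps, nor the ring $R\ls{\sigma}$, occurs in our proof of Theorem~\ref{thm:main}.

\medskip

The method comes from work on the Barsotti--Weil formula. For $A=\bF[t]$ and $R$ a field, Taelman \cite{taelman} proves $E(R)\cong\mathrm{Ext}^1(M(E),R[t])$ by mapping $M(E)$ into the sequence
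\[
0\longrightarrow R[t]\longrightarrow R\ls{t^{-1}}\longrightarrow R\ls{t^{-1}}/R[t]\longrightarrow 0,
\]
and he disposes of the middle term by the classification of Dieudonn\'e modules. The formula was extended to general $A$ by Mornev for Drinfeld modules \cite[Chapter~8]{mornev}, and by Gazda for Zariski-locally split Anderson modules \cite[\S2.3]{gazda}. The recursion and the exchange of commutators in our Proposition~\ref{prop:series} appear, for $R[t]$-valued maps, in the remarks that close \cite[\S2.3]{gazda}. That $N(E)$ is the module of ``$R[\tau]$-valued points'' of $E$ is the viewpoint of Caruso, Gazda and Lucas \cite[\S1.1]{CGL}. Our contribution is to run Taelman's argument with coefficients in $R[\tau]$ in place of $R$. Each extension class then has exactly one representative of degree zero in $\tau$, and this representative is the pairing. We use no result from these papers, and no $\mathrm{Ext}$ group will appear.

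\medskip

Sections~\ref{sec:differentials} and~\ref{sec:motives} put Serre duality and descent in the form we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pairing}. The last two sections are complements. In Section~\ref{sec:applications} we check that our pairing is the residue-in-$\tau$ pairing of \cite{GM}, and in Section~\ref{sec:computations} we give a finite formula for $\Xi$ when $A=\bF[t]$.

\section{Formal differentials at $\infty$}\label{sec:differentials}

Let $K=\bF(C)$, let $z\in K$ be a uniformizer at $\infty$, and let $\KI=\bF_\infty\ls{z}$ be the completion, with valuation ring $\cO_\infty$.

\begin{Definition}
For an $\bF$-vector space $V$, we set $\hO(V):=(\bF_\infty\otimes V)\ls{z}\,dz$ and
\[
\res:\hO(V)\longrightarrow V,\qquad \sum_i c_iz^i\,dz\longmapsto(\mathrm{Tr}_{\bF_\infty|\bF}\otimes\id)(c_{-1}).
\]
\end{Definition}

The space $\hO(V)$ is a $\KI$-vector space, functorial in $V$. Expansion at $\infty$ gives a map $\Omega\otimes V\to\hO(V)$. We let $A$ act on $\Hom(A,V)$ through the source.

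\begin{Lemma}\label{lem:residue}
With $\rho(\omega):=(a\mapsto\res(a\omega))$, the following sequence of $A$-modules is exact and functorial in $V$:
\[
0\longrightarrow\Omega\otimes V\longrightarrow\hO(V)\stackrel{\rho}{\longrightarrow}\Hom(A,V)\longrightarrow0 .
\]
\end{Lemma}

\begin{proof}
The trace form of $\bF_\infty|\bF$ is nondegenerate. Hence $\omega\mapsto(g\mapsto\res(g\omega))$ identifies $\hO(V)$ with the space of linear maps $\KI\to V$ that vanish on $z^j\cO_\infty$ for some $j$.\footnote{This description also shows that nothing depends on the choice of $z$.} Every linear map $A\to V$ has such an extension, because $A\cap z\cO_\infty=0$. So $\rho$ is onto. Its kernel is the union of the spaces $\Hom(\KI/(A+z^j\cO_\infty),V)$. By Serre duality \cite{tate}, the residue pairing identifies the dual of the finite-dimensional space $\KI/(A+z^j\cO_\infty)=H^1(C,\cO_C(-j\infty))$ with $H^0(C,\Omega_C(j\infty))$. The union of the latter spaces is $\Omega$.
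\end{proof}

\section{Motives and comotives over perfect rings}\label{sec:motives}

\subsection{Coordinates}\label{subsec:coordinates}

Let $\varphi$ be an automorphism of a commutative $\bF$-algebra $R$, and let $R[\tau]$ be the skew polynomial ring with $\tau r=\varphi(r)\tau$. The powers of $\tau$ are a basis of $R[\tau]$ both as a left and as a right $R$-module. We write $\coeff_s(\sum_i\tau^ir_i):=r_s$.

Given an $\bF$-algebra homomorphism $\Phi:A\to\Mat_d(R[\tau])$, we consider the modules of rows and of columns
\[
M:=R[\tau]^{1\times d},\qquad N:=R[\tau]^{d\times1},
\]
with standard bases $(\kappa_i)$ and $(\dk_i)$. The ring $R[\tau]$ acts on the left of $M$ and on the right of $N$, while $A$ acts by $am:=m\Phi(a)$ and $an:=\Phi(a)n$. Every left $R[\tau]$-linear map $M\to R[\tau]$ is $m\mapsto mn$ for a unique $n\in N$.

When $R$ is perfect and $\varphi(r)=r^q$, the ring $R[\tau]$ is that of $\bF$-linear endomorphisms of $\Ga$. A split Anderson module $E$ with a choice of coordinates is then given by such a $\Phi$. We have $M=M(E)$ and $N=N(E)$, and $mn$ is the composite $m\circ n$.

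\subsection{Forms of $\Ga^d$}

The next lemma serves only to reduce to the split case; compare \cite[\S3.1]{GM}. Note that a tensor product of perfect algebras over a perfect ring is perfect.

\begin{Lemma}\label{lem:descent}
Let $E$ be an Anderson $A$-module over a perfect $A$-algebra $R$.
\begin{enumerate}
\item $E$ splits over some perfect faithfully flat $R$-algebra $S$.
\item For every perfect $R$-algebra $R'$, the maps $M(E)\otimes_RR'\to M(E_{R'})$ and $N(E)\otimes_RR'\to N(E_{R'})$ are bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take a faithfully flat $R$-algebra $S_0$ that splits $E$, and let $S$ be the colimit of $S_0\to S_0\to\cdots$ along the $q$-Frobenius. The structure map of each term is an automorphism of $R$ followed by $R\to S_0$. So each term is faithfully flat over $R$, and so is the perfect ring $S$.

Let $H$ stand for $M$ or $N$. For split $E$, the second assertion is clear from the bases $(\tau^s\kappa_i)$ and $(\dk_i\tau^s)$. In general, the split case applied to $E_S$ endows $H(E_S)$ with a descent datum relative to $R\to S$. Since morphisms of schemes descend, $H(E)$ is the equalizer of $H(E_S)\rightrightarrows H(E_{S\otimes_RS})$. Descent for modules \cite[Tag~023N]{stacks} now gives $H(E)\otimes_RS=H(E_S)$. The same holds for $E_{R'}$ and $R'\to S':=R'\otimes_RS$. Hence $H(E)\otimes_RR'\to H(E_{R'})$ becomes, after the faithfully flat extension $R'\to S'$, the bijection $H(E_S)\otimes_SS'\to H(E_{S'})$.
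\end{proof}

\section{The pairing}\label{sec:pairing}

In Subsections~\ref{subsec:construction} and~\ref{subsec:perfect}, the data $R$, $\varphi$, $\Phi$ are those of Subsection~\ref{subsec:coordinates}. We keep $\varphi$ arbitrary so that the coabelian case will follow from the abelian one by transposition. We let $\varphi$ act on $A\otimes R$ and $\Omega\otimes R$ through $R$, and $\tau^*$ denotes pullback along $\varphi$. Thus
\[
P:=\Hom_{A\otimes R}(\tau^*M,\Omega\otimes R)
\]
is the module of $A$-linear maps $\eta:M\to\Omega\otimes R$ that are \emph{semilinear}, \emph{i.e.} satisfy $\eta(rm)=\varphi(r)\eta(m)$ for $r\in R$.

\subsection{Construction of the pairing}\label{subsec:construction}

Put $W:=\hO(R[\tau])$, so that $\Omega\otimes R\subset\Omega\otimes R[\tau]\subset W$. By functoriality, $W$ is an $R[\tau]$-bimodule, both actions commute with $\KI$, and $\res:W\to R[\tau]$ is a map of bimodules. Linearity of maps $M\to W$ always refers to the left action.

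For an additive map $F:M\to W$ and $x\in A\cup\{\tau\}$, define the commutator
\[
(\partial_xF)(m):=F(xm)-xF(m).
\]
The operators $\partial_x$ commute with one another, because the elements $x$ do. If $F$ is $R$-linear, then $\partial_aF$ is $R$-linear for $a\in A$, and $\partial_\tau F$ is semilinear.

\begin{Definition}
A \emph{link} is an $A\otimes R$-linear map $F:M\to W$ such that $\partial_\tau F$ takes values in $\Omega\otimes R$. Links form an $A\otimes R$-module $L$, with $((a\otimes r)F)(m):=aF(m)r$.
\end{Definition}

Let $F$ be a link. Then $\partial_\tau F\in P$. As $\res$ vanishes on $\Omega\otimes R$ by Lemma~\ref{lem:residue}, the map $\res\circ F:M\to R[\tau]$ commutes with $\tau$. Hence there is a unique $n\in N$, the \emph{residue} of $F$, such that
\begin{equation}\label{eq:lift}
\res F(m)=mn\qquad\text{for all }m\in M.
\end{equation}
We obtain two $A\otimes R$-linear maps $\res:L\to N$ and $\partial_\tau:L\to P$.

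\begin{Proposition}[Euclidean division]\label{prop:division}
If $M$ is finite projective over $A\otimes R$, then $\res:L\to N$ is bijective.
\end{Proposition}

\begin{proof}
Fix $n\in N$. An $A\otimes R$-linear map $F:M\to W$ satisfies \eqref{eq:lift} if and only if $\rho\circ F$ is the map
\[
M\longrightarrow\Hom(A,R[\tau]),\qquad m\longmapsto(a\mapsto m\Phi(a)n).
\]
Call such an $F$ a \emph{lift} of $n$. The displayed map is $A\otimes R[\tau]$-linear and $M$ is projective over $A\otimes R$. So Lemma~\ref{lem:residue} shows that a lift $F$ exists, that it is unique up to adding an $A\otimes R$-linear map $G:M\to\Omega\otimes R[\tau]$, and that $\partial_\tau F$ takes values in
\[
\Omega\otimes R[\tau]=\bigoplus_{s\geq0}\tau^s(\Omega\otimes R).
\]
Each summand is stable under $A\otimes R$, and left multiplication by $\tau$ maps it bijectively onto the next. As $M$ is finitely generated, the maps $G$ and $\partial_\tau F$ have finite degree in $\tau$. We must show that $\deg\partial_\tau F\leq0$ for exactly one lift $F$.

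Suppose that $\partial_\tau F$ has degree $s+1\geq1$. Its top component is $m\mapsto\tau G(m)$ for a unique map $G:M\to\tau^s(\Omega\otimes R)$. This map is $A\otimes R$-linear, since $\partial_\tau F$ is $A$-linear and semilinear. Then
\[
\partial_\tau(F+G)=(\partial_\tau F-\tau\circ G)+G\circ\tau
\]
has degree at most $s$. Existence follows by induction. For uniqueness, note that if $G\neq0$ has degree $s$, then $\partial_\tau G=G\circ\tau-\tau\circ G$ has degree $s+1\geq1$.
\end{proof}

\begin{Definition}
Assume that $M$ is finite projective over $A\otimes R$. For $m\in M$ and $n\in N$, we set
\[
\langle m,n\rangle:=F(\tau m)-\tau F(m)\in\Omega\otimes R,
\]
where $F$ is the link with residue $n$. This defines an $A\otimes R$-linear map $\tau^*M\otimes_{A\otimes R}N\to\Omega\otimes R$.
\end{Definition}

\subsection{Perfectness}\label{subsec:perfect}

\begin{Proposition}[Geometric series]\label{prop:series}
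The map $\partial_\tau:L\to P$ is bijective.
\end{Proposition}

\begin{proof}
Fix a nonconstant $t\in A$. Let $Z$ be the group of $R[\tau]$-linear maps $M\to W$. Evaluation at the $\kappa_i$ identifies $Z$ with the columns $W^d$, and $\partial_t$ then acts as $\Phi(t)-t$. This operator is bijective, with inverse
\begin{equation}\label{eq:series}
w\longmapsto-\sum_{k\geq0}t^{-k-1}\Phi(t)^kw.
\end{equation}
Indeed, the series converges $z$-adically: $\Phi(t)$ acts on the coefficients of a Laurent series and so does not lower its order, while $t^{-1}\in z\cO_\infty$.

Now let $\eta\in P$. Define an $R$-linear map $G:M\to W$ on the basis $(\tau^j\kappa_i)$ by
\begin{equation}\label{eq:recursion}
G(\kappa_i)=0,\qquad G(\tau^{j+1}\kappa_i)=\tau G(\tau^j\kappa_i)+\eta(\tau^j\kappa_i).
\end{equation}
Then $\partial_\tau G=\eta$, so the $R$-linear solutions of $\partial_\tau F=\eta$ form the coset $G+Z$. We must show that exactly one of them is $A$-linear. For any $F\in G+Z$ and $a\in A$ we have $\partial_\tau\partial_aF=\partial_a\eta=0$, that is, $\partial_aF\in Z$. As $\partial_t$ is bijective on $Z$, exactly one $F\in G+Z$ satisfies $\partial_tF=0$. For this $F$ and all $a\in A$, we get $\partial_t\partial_aF=\partial_a\partial_tF=0$, and therefore $\partial_aF=0$.
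\end{proof}

\begin{Corollary}\label{cor:perfect}
If one of $M$ and $N$ is finite projective (of constant rank) over $A\otimes R$, then so is the other, and the pairing $\langle\ ,\ \rangle$ is perfect.
\end{Corollary}

\begin{proof}
Suppose that $M$ is finite projective. By the two propositions, $n\mapsto\langle-,n\rangle$ is an isomorphism $N\to P$. Since $\Omega\otimes R$ is invertible, $N$ is finite projective, of the same rank as $\tau^*M$. By biduality, $\tau^*M\to\Hom_{A\otimes R}(N,\Omega\otimes R)$ is an isomorphism as well.

Suppose that $N$ is finite projective. The opposite ring of $R[\tau]$ is the skew polynomial ring attached to $\varphi^{-1}$. Transposition turns $\Phi$ into a homomorphism $A\to\Mat_d(R[\tau]^{\mathrm{op}})$ and exchanges the $A\otimes R$-modules $M$ and $N$. The first case, applied to these data, shows that $M$ is finite projective, of constant rank if $N$ is. We are then back in the first case.
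\end{proof}

From now on, $R$ is perfect and $\varphi$ is the $q$-Frobenius.

\subsection{Comparison with Hartl and Juschka's map}

Let $F$ be a link and $\eta=\partial_\tau F$. Let $F_s:M\to\hO(R)$ be obtained from $F$ by applying $\coeff_s$ to the coefficients. It is $A$-linear and satisfies $F_s(rm)=\varphi^{-s}(r)F_s(m)$. The equation $\partial_\tau F=\eta$ says that $F_0\circ\tau=\eta$ and $F_{s+1}\circ\tau=F_s$. Hence
\begin{equation}\label{eq:coefficients}
F_s\circ\tau^{s+1}=\eta\qquad\text{for all }s\geq0.
\end{equation}

Now let $R=\CI$ and let $E$ be abelian.\footnote{Over an algebraically closed field, $E$ is split: an isomorphism $E_S\cong\mathbb{G}_{a,S}^d$ is defined over a finitely generated subalgebra of $S$, and this subalgebra has a rational point.} We recall the definition of $\Xi$ from \cite[Theorem~2.5.13]{HJ}, in the form given in \cite[\S5.2]{GM}. Put $\cB:=(\bF_\infty\otimes R)\ls{z}$, with $\varphi$ acting through $R$, and $M_\infty:=M\otimes_{A\otimes R}\cB$. The semilinear extension of $\tau$ to $M_\infty$ is bijective.\footnote{The cokernel $M/\tau M\cong R^d$ of $\tau^*M\to M$ is killed by the characteristic polynomial of a nonconstant $t\in A$, evaluated at $t$. This is a unit of $\cB$. So $\tau^*M_\infty\to M_\infty$ is a surjection between projective modules of the same finite rank.} Each $\eta\in P$ extends semilinearly to a map $M_\infty\to\cB\,dz=\hO(R)$, and
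\[
\Xi(\eta):=\sum_{i=1}^d\dk_i\sum_{s\geq0}\tau^s\res\eta(\tau^{-s-1}\kappa_i).
\]

\begin{Proposition}\label{prop:HJ}
For all $n\in N$, we have $\Xi(\langle-,n\rangle)=n$.
\end{Proposition}

\begin{proof}
Let $F$ be the link with residue $n$, and $\eta=\langle-,n\rangle$. Extend $F_s$ to a $\varphi^{-s}$-semilinear map on $M_\infty$. Both sides of \eqref{eq:coefficients} are then $\varphi$-semilinear over $\cB$ and agree on $M$, so they agree on $M_\infty$. Thus $F_s(\kappa_i)=\eta(\tau^{-s-1}\kappa_i)$, and the $i$th entry of $n$ is
\[
\kappa_in=\res F(\kappa_i)=\sum_{s\geq0}\tau^s\res F_s(\kappa_i)=\sum_{s\geq0}\tau^s\res\eta(\tau^{-s-1}\kappa_i).\qedhere
\]
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
\emph{Step 1: split modules.} The notions of link and residue involve only the module $M(E)$ and the composites $m\circ n$, so the pairing does not depend on coordinates. In view of Corollary~\ref{cor:perfect} and Proposition~\ref{prop:HJ}, only naturality and base change remain. Let $F$ be the link with residue $n$.

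If $u:E\to E'$ is a morphism of split abelian modules, then $m'\mapsto F(m'\circ u)$ is a link for $E'$ with residue $u\circ n$. Hence $\langle m'\circ u,n\rangle=\langle m',u\circ n\rangle$.

If $R'$ is a perfect $R$-algebra, compose $F$ with $\hO(R[\tau])\to\hO(R'[\tau])$ and extend $R'$-linearly to $M(E_{R'})$. The result is a link with residue $n_{R'}$. Hence $\langle m_{R'},n_{R'}\rangle$ is the image of $\langle m,n\rangle$.

\emph{Step 2: descent.} For general $E$, choose $S$ as in Lemma~\ref{lem:descent}. Being finite projective (of constant rank) can be tested after a faithfully flat extension \cite[Tag~03C4]{stacks}. So $E$ is abelian, respectively coabelian, if and only if $E_S$ is. Corollary~\ref{cor:main} now follows from Corollary~\ref{cor:perfect}.

Let $m\in M(E)$ and $n\in N(E)$. By Step~1, the two images of $\langle m_S,n_S\rangle\in\Omega\otimes S$ in $\Omega\otimes(S\otimes_RS)$ coincide. This element therefore lies in $\Omega\otimes R$, and we take it as $\langle m,n\rangle$. The pairing so defined is perfect, because by Lemma~\ref{lem:descent} its extension to $S$ is the pairing of $E_S$.

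Finally, let $S'$ be any perfect $R$-algebra that splits $E$. The image of $\langle m,n\rangle$ in $\Omega\otimes S'$ is $\langle m_{S'},n_{S'}\rangle$, since the two agree over $S\otimes_RS'\supset S'$. Thus the pairing is independent of $S$. Naturality and base change can be checked over a perfect faithfully flat algebra that splits the modules involved, where they hold by Step~1.
\end{proof}

\section{Applications}\label{sec:applications}

We recover two further results of \cite[\S5]{GM}. Throughout, $E$ is abelian over a perfect $A$-algebra~$R$.

\subsection{Commutation with $\tau$}

\begin{Proposition}
For $m\in M(E)$ and $n\in N(E)$, we have $\langle\tau m,n\rangle=\varphi(\langle m,n\tau\rangle)$.
\end{Proposition}

\begin{proof}
We may assume $E$ split. Let $F$ be the link with residue $n$, and put $F'(m):=F(m)\tau+\varphi^{-1}(\langle m,n\rangle)$. This map is $A\otimes R$-linear. Since $\tau\varphi^{-1}(r)=r\tau$, we find $(\partial_\tau F')(m)=\varphi^{-1}(\langle\tau m,n\rangle)$. So $F'$ is a link, and its residue is $n\tau$.
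\end{proof}

\subsection{The residue-in-$\tau$ formula}

Let $R\ls{\sigma}$ be the ring of series $\sum_{s\leq e}\tau^sr_s$ with $e\in\mathbb{Z}$ and $r_s\in R$. The maps $\coeff_s$ extend to it.

\begin{Proposition}\label{prop:residue-in-tau}
Assume that $E$ is split, and let $a\in A$ be nonzero. Then $\Phi(a)$ is invertible in $\Mat_d(R\ls{\sigma})$, and for all $m\in M$ and $n\in N$,
\[
\res\bigl(a^{-1}\langle m,n\rangle\bigr)=\coeff_0\bigl(\tau m\,\Phi(a)^{-1}n\bigr).
\]
\end{Proposition}

\begin{proof}
As $A/aA$ is finite, $M/aM$ is finitely generated over $R$. So there is an $e$ such that every row is congruent modulo $aM=M\Phi(a)$ to a row of degree less than $e$. Applying this to the rows $\tau^e\kappa_i$ gives a matrix $U$ with $U\Phi(a)=\tau^eI_d+(\text{terms of lower degree})$. The right-hand side is invertible over $R\ls{\sigma}$, so $\Phi(a)$ has a left inverse. The same argument with $N$ gives a right inverse.

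Let $F$ be the link with residue $n$. The $R$-linear map
\[
\delta:M\longrightarrow R\ls{\sigma},\qquad m\longmapsto\res\bigl(a^{-1}F(m)\bigr)-m\,\Phi(a)^{-1}n
\]
vanishes on $aM$ by \eqref{eq:lift}, so its values have bounded degree. Hence $\coeff_s\delta(\tau^{s+1}m)=0$ for large $s$. By \eqref{eq:coefficients}, this is the stated formula.
\end{proof}

Replacing $m$ by $bm$ with $b\in A$, we obtain $\res(g\langle m,n\rangle)$ for every $g=b/a\in K$. These residues determine $\langle m,n\rangle$, since $K$ is dense in $\KI$. They are the ones prescribed in the definition of $\mathrm{Res}_\tau(m\otimes n)$ in \cite[\S5.1]{GM}. So the two pairings coincide for split $E$, and then for all $E$ by base change to a splitting algebra.

\section{Computations}\label{sec:computations}

Let $A=\bF[t]$, and let $E$ be split and abelian over a perfect $A$-algebra $R$. Write $\Phi(t)=\sum_jg_j\tau^j$ with $g_j\in\Mat_d(R)$. We still denote by $\Xi$ the inverse of $n\mapsto\langle-,n\rangle$. An explicit description of $\Xi$ for almost strictly pure $t$-modules is given in \cite[\S4.5]{NP}. The proof of Proposition~\ref{prop:series} yields one for every $E$.

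\begin{Proposition}
Let $\eta\in P$, and let $\eta(\tau^i\kappa)$ denote the column with entries $\eta(\tau^i\kappa_1),\ldots,\eta(\tau^i\kappa_d)$. Define $y_k\in N$, almost all zero, by
\[
y:=\sum_{0\leq i<j}g_j\,\tau^{j-1-i}\,\eta(\tau^i\kappa)=\sum_{k\geq0}y_k\,t^k\,dt\quad\text{in }(\Omega\otimes R[\tau])^d.
\]
Then $\Xi(\eta)=-\sum_k\Phi(t)^ky_k$.
\end{Proposition}

\begin{proof}
For the map $G$ of \eqref{eq:recursion}, the element $\partial_tG\in Z$ corresponds to the column $(G(t\kappa_i))_i=y$. By \eqref{eq:series}, the link $F$ with $\partial_\tau F=\eta$ satisfies $(F(\kappa_i))_i=\sum_kt^{-k-1}\Phi(t)^ky$. It remains to take residues, using $\res(dt/t)=-1$ and $\res(t^j\,dt)=0$ for $j\neq-1$.
\end{proof}

\paragraph{Drinfeld modules.} Let $d=1$ and $\Phi(t)=g_0+\cdots+g_r\tau^r$ with $r\geq1$ and $g_r\in R^\times$. Then $1,\tau,\ldots,\tau^{r-1}$ is an $R[t]$-basis of $M$. Take $\eta(\tau^i)=0$ for $i<r-1$ and $\eta(\tau^{r-1})=-dt/g_r$. Then $y=-dt$ and $\Xi(\eta)=1$. Hence $\langle\tau^i,1\rangle=-\delta_{i,r-1}\,dt/g_r$ for $0\leq i<r$, in agreement with \cite[\S7.1]{GM}.

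\paragraph{Tensor powers of the Carlitz module.} Here $M=R[t]\kappa_1$ and $\Phi(t)=g_0+g_1\tau$ with $g_1=\dk_d\kappa_1$. Take $\eta(\kappa_1)=-dt$. Then $y=-\dk_d\,dt$ and $\Xi(\eta)=\dk_d$. Hence $\langle\kappa_1,\dk_d\rangle=-dt$, as found in \cite[\S7.2]{GM}.

\end{document}
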